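# Robust Property-Preserving Hashing for Edit Distance

Claude

*Autonomous unpublished manuscript*

## Abstract

We study sketches for edit distance when an adversary sees all of the randomness and then chooses both strings. Such sketches are called robust property-preserving hash functions. They have been constructed for Hamming distance, but to our knowledge none was known for edit distance under a standard assumption. We construct one from any collision-resistant hash function, which is also a necessary assumption. For length $n$, threshold $k$ and security parameter $\lambda$, our digests have $(k^2+k\lambda)\operatorname{polylog} n$ bits. From two digests one computes the exact edit distance and an optimal sequence of edits, or reports that the distance exceeds $k$. The main step is an unconditional sketch of $k^2\operatorname{polylog} n$ bits that is correct simultaneously on all pairs of strings at distance at most $k$. As an application, we compute edit distance in small space on white-box adversarial streams, without a random oracle.

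## 1 Introduction

The edit distance $\mathrm{ed}(x,y)$ is the least number of insertions, deletions and substitutions that turn $x$ into $y$. It is the standard way to compare documents, files and genomes. When the strings are long and stored in different places, one would like to compress each of them separately into a short *sketch*. The two sketches should determine $\mathrm{ed}(x,y)$ whenever it is at most a threshold $k$.

Belazzougui and Zhang [BZ16] showed that $\tilde O(k^8)$ bits suffice, where $\tilde O$ hides powers of $\log n$. The size was reduced to $\tilde O(k^3)$ [JNW21], then to $\tilde O(k^2)$ [KPS21, BK23], and then to $k\cdot 2^{O(\sqrt{\log n\log\log n})}$ [KS24]. These guarantees are all *oblivious*: the strings must be independent of the randomness. For example, [BK23] cuts each string at random places and relies on no edit disturbing a cut. Someone who knows the randomness can aim an edit at a cut. A union bound over all pairs of strings would require $\Omega(n)$ repetitions and leave no compression.

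### 1.1 The Robust Hashing Model

We use the strongest model of Boyle, LaVigne and Vaikuntanathan [BLV19], called direct-access robustness.

**Definition 1.1 (Robust property-preserving hash for edit distance).** A scheme consists of a sampler for a function $h$ and an algorithm $\mathsf{Eval}$. Sampling, $h$ and $\mathsf{Eval}$ run in polynomial time, and the last two are deterministic. Consider the following game.

1. The function $h$ is sampled and given to the adversary.
2. The adversary outputs strings $x,y$ of length at most $n$.
3. $\mathsf{Eval}(h,h(x),h(y))$ must return $\mathrm{ed}(x,y)$ if this is at most $k$, and LARGE otherwise.

The scheme is a *robust property-preserving hash* (PPH) if every polynomial-time adversary causes an error with negligible probability.

**Notation:** The alphabet has size at most $\operatorname{poly}(n)$. We assume $1\le k\le n$ and $\log n\le\lambda\le n$. In asymptotic security statements, $n\le\operatorname{poly}(\lambda)$. An *edit script* is a list of edits with their positions and letters.

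#### 1.1.1 Applications of robust hashing

Digests can be compared only if they were made with the same function. That function is therefore usually public, and later inputs may depend on it. This is the case in public filters for near-duplicate content [AZK25] and in signatures and watermarks that tolerate small changes [LSS26]. It is also the case in white-box adversarial streams [ABJ+22], where the adversary sees the algorithm's memory and coins before choosing each update.

Robust PPHs are known for gap Hamming distance [BLV19], for exact Hamming distance and related set predicates [FS21, FLS22, HLTW22], and for gap Euclidean distance [BRVV26]. There is also a scheme with one-sided robustness for an $\ell_1$ predicate [AZK25]. Each of these properties is a function of the difference of two vectors. Edit distance is not, since one insertion shifts every later coordinate.

### 1.2 Public Randomness

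Our function $h$ is described by a random polynomial and the key of a collision-resistant hash function. The polynomial needs only a combinatorial property, which holds with probability at least $1-2^{-\lambda}$ and then applies to all inputs at once. If the hash key is a uniformly random string, as in the construction from the Short Integer Solution (SIS) problem [Ajt96], then the scheme uses no secret coins.

### 1.3 Our Contributions

Table 1 lists our results. We give a recovery algorithm that is always correct on close strings, and then show how to check its answer without knowing that the strings are close.

| Problem | Previous size | Our size | Assumption |
|---|---|---|---|
| One sketch correct on all pairs with $\mathrm{ed}\le k$ | – | $\tilde O(k^2)$ | none |
| Robust PPH for edit distance | – | $\tilde O(k^2+k\lambda)$ | collision resistance |
| Edit distance in white-box streams | – | $\tilde O(k^2)+\operatorname{poly}(\lambda)$ | public-coin collision resistance |

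*Table 1: Sizes in bits. A dash means that we know of no earlier bound sublinear in $n$.*

#### 1.3.1 Recovery Algorithms

**Theorem 1.2 (Informal).** *There is a deterministic sketch of $\tilde O(k^2)$ bits such that, whenever $\mathrm{ed}(x,y)\le k$, an optimal edit script can be computed from the sketches of $x$ and $y$. Both algorithms run in polynomial time, given a fixed advice string that does not depend on $x$ or $y$.*

Deterministic results were known for document exchange [CJLW18, Hae19], in which the decoder holds one of the strings in full. Here it holds neither. The size matches the randomized sketches of [KPS21, BK23] up to logarithmic factors. A random advice string works with high probability, but we do not construct one explicitly.

**Theorem 1.3 (Informal).** *If collision-resistant hash functions exist, there is a robust PPH for edit distance with digests of $\tilde O(k^2+k\lambda)$ bits. It also returns an optimal edit script.*

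We follow the method of Feng and Woodruff [FW23] for white-box sparse recovery: run a deterministic algorithm that is correct under a promise, and test its output against a cryptographic hash. The Hamming PPH of [HLTW22] has the same structure. As in [FJW24], our security reduction simply runs the decoder. The test in these works uses a linear hash, which cannot follow the shifts caused by insertions. We instead recover enough of two parse trees to check Merkle hashes [Mer87].

Most of the work is in the deterministic step. Locally consistent parsing [SV94, MSU97] turns close strings into trees that differ in $\tilde O(k)$ nodes. Sparse recovery on the multisets of nodes does not find all of these, because a change in one place can cancel the opposite change elsewhere. This is why those multisets capture only edit distance with moves [CM07]. To prevent cancellation, each node needs an address that edits do not shift.

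Bhattacharya and Koucký [BK23] obtain addresses by hashing the parse to select random markers and numbering the blocks between them. They also show that these blocks have small grammars. We use $r=\tilde O(k)$ systems of markers, called *colors*, arranged so that any $k$ edits disturb only a small fraction of the colors. Taking a majority over marker systems appears in the deletion codes of [BGZ16], whose encoder can ensure that markers are frequent.

Our strings are arbitrary, so we show that every subtree either contains most colors or has a small grammar. We then spread the description of each node across the colors with a Reed–Solomon code. The central lemmas show that the decoder either learns this description or can skip the node without changing the edit distance.

#### 1.3.2 Applications

**Theorem 1.4 (Informal).** *If public-coin collision-resistant hash functions exist, then edit distance up to $k$ can be computed on a white-box adversarial stream in $\tilde O(k^2)+\operatorname{poly}(\lambda)$ bits, including all stored randomness.*

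A deterministic streaming algorithm needs $\Omega(n)$ bits even to test whether $x=y$. With a subexponentially secure hash function we may take $\lambda=\operatorname{polylog} n$, and the bounds in Theorems 1.3 and 1.4 both become $\tilde O(k^2)$.

## 2 Preliminaries

### 2.1 Hardness Assumption

**Assumption 2.1.** There is an efficiently sampleable and computable family of functions $H:\{0,1\}^{C\lambda}\to\{0,1\}^\lambda$ such that no polynomial-time algorithm, given $H$, finds a collision with non-negligible probability.

Here $C$ is a sufficiently large constant. Any collision-resistant family gives such a family by standard domain extension. The family is *public-coin* if it remains collision resistant when the sampling coins are revealed.

### 2.2 Parse Trees

We use the standard identity
$$\mathrm{ed}(uxu',\,uyu')=\mathrm{ed}(x,y) \tag{1}$$
and deterministic coin tossing.

**Theorem 2.2 ([CV86]).** *Given a sequence of $B$-bit labels in which neighbors are distinct, one can compute a maximal set of pairwise non-adjacent positions in polynomial time. Whether a position is selected depends only on the part of the sequence within distance $O(\log^* B)$ of it.*

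Let $L=2\lceil\log n\rceil$ and $N=(L+1)n$. Our trees are ordered and have at most $N$ nodes. Leaves are on level $0$ and carry letters, and every parent is one level above its children. We order nodes by postorder, so each subtree is an interval.

The *type* of a node $v$ is its subtree, including the letters. The *listing* $\hat v$ goes through this subtree in order, writing the letter of each leaf and the level of each internal node. It determines the type. The *offset* of a descendant is its position in $\hat v$.

Fix a function $\mu$ that gives each type a $B$-bit *label*, where $B\le\operatorname{poly}(n)$. The tree $T(x)$ has the letters of $x$ as its leaves. Each higher level is formed by cutting the level below into groups and giving each group a parent.

- To form an odd level, take the maximal runs of equal labels.
- To form an even level, apply Theorem 2.2 and cut before every selected position except the first.

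Neighbors on an odd level have different types. If their labels coincide, the construction stops. This cannot happen when $\mu$ is injective, and for the hash labels of Section 4.2 it exposes a collision. We assume in this section that it does not happen. The empty string has the empty tree.

When an even level is formed, every group has at most four nodes, and every group but the last has at least two. Hence level $L$ is a single root. There is also a $\rho=O(\log^* n)$ with the following property: if a gap has at least $\rho$ nodes on each side, the labels of those $2\rho$ nodes determine whether it is cut. Set
$$K=2(L+1)(2\rho+11)(k+1)=\tilde O(k).$$

The next lemma is the usual local consistency property, in the form we need.

**Lemma 2.3.** *If $\mathrm{ed}(x,y)\le k$, there is an order-preserving matching $M$ between the nodes of $T(x)$ and $T(y)$ such that:*

1. *Matched nodes have the same type, and their descendants at equal offsets are matched.*
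2. *The matched leaves are the pairs of equal letters aligned by some optimal alignment.*
3. *At most $K$ nodes are unmatched in the two trees together.*

*Proof.* Define $M$ on the leaves by an optimal alignment. Its pairs form at most $k+1$ *segments*, each consecutive in both strings. We maintain this on every level. Let $D_\ell$ be the larger of the numbers of unmatched level-$\ell$ nodes in the two trees, so $D_0\le k$.

Consider a segment on level $\ell$. When an odd level is being formed, call all gaps between its nodes *inner*. When an even level is being formed, call a gap inner if the segment has at least $\rho$ nodes on each side of it. Inner gaps are cut identically in the two trees. Match the parents of corresponding groups that lie between consecutive inner cuts. These parents form one segment, possibly empty. Call the remaining nodes of the old segment *dropped*. Every child of an unmatched parent is unmatched or dropped.

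If $\ell+1$ is odd, the dropped nodes of a segment lie in at most two groups of each tree. Thus $D_{\ell+1}\le D_\ell+2(k+1)$.

If $\ell+1$ is even, any four consecutive gaps include a cut, so a segment drops at most $2\rho+6$ nodes in each tree. All groups but one have at least two nodes, so
$$D_{\ell+1}\le \tfrac12\bigl(D_\ell+(2\rho+6)(k+1)\bigr)+1.$$

By induction, $D_\ell\le(2\rho+9)(k+1)$ on even levels and $D_\ell\le(2\rho+11)(k+1)$ on odd levels. This proves part 3. Parts 1 and 2 hold by construction. Finally, postorder sorts nodes by their last leaf and then by level. Matched nodes have matched last leaves and equal levels, so $M$ preserves order. ∎

### 2.3 Colors

Suppose that nodes of $T(x)$ with equal labels have equal types. The *grammar* of a node lists the distinct types in its subtree in order of first appearance. Each type is described by one *rule*: a letter, a list of at most four earlier types, or one earlier type with a repetition count. Fix $\beta=O(\log n)$ so that a rule, or a symbol of a listing, fits in $\beta$ bits.

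Let $d=16(\beta+2)$, and let $r$ be the least power of two with
$$r\ge\max(16Kd,\lambda).$$
Thus $r=\tilde O(k+\lambda)$.

Choose an $r$-wise independent function $g:\{0,1\}^B\to[r]^d$. For this, truncate the values of a random polynomial of degree less than $r$ over a field of size $2^{\max(B,\,d\log r)}$. The *colors* of a node $v$ are the coordinates of $g(\mu(v))$. A *$c$-node* is a node with color $c$, and $v$ *contains* $c$ if its subtree has a $c$-node.

**Definition 2.4.** A node is *heavy* if it contains at least $15r/16$ colors, and *light* otherwise. The function $g$ is *spreading* if, whenever a list of $r$ rules defines $r$ types with distinct labels, these types together have at least $15r/16$ colors.

Leaves are light, and ancestors of heavy nodes are heavy.

**Lemma 2.5.** *For every fixed $\mu$, the function $g$ is spreading with probability at least $1-2^{-r}$. If it is spreading, and equal labels imply equal types in $T(x)$, then every light node of $T(x)$ has a grammar with fewer than $r$ rules.*

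*Proof.* There are at most $2^{\beta r}$ lists. For a list with distinct labels, the $rd$ colors are independent and uniform. The probability that they avoid some set of $r/16$ colors is at most
$$2^r(15/16)^{rd}\le 2^r\,2^{-(\beta+2)r}.$$
A union bound gives the first claim. If a grammar has at least $r$ rules, its first $r$ rules form such a list, so the node is heavy. ∎

This union bound is over short lists of rules rather than over strings, which is why $d$ can be logarithmic.

## 3 Edit Recovery

### 3.1 Recovery Algorithm for Close Strings

We use deterministic sparse recovery in the following form.

**Theorem 3.1 (Syndrome decoding; see also [MTZ03]).** *For all $K,b$ there is a map $\sigma:\{0,1\}^b\to\mathbb F_3^{2Kb}$ with the following property. Write $\sigma(A)=\sum_{a\in A}\sigma(a)$. If $|A\triangle A'|\le K$, then $A\setminus A'$ and $A'\setminus A$ can be computed from $\sigma(A)-\sigma(A')$. Evaluation and decoding are deterministic, take $\operatorname{poly}(K,b)$ time, and use $K^2\operatorname{poly}(b)$ space.*

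Concretely, identify $b$-bit strings with nonzero elements of $\mathbb F_{3^b}$ and let $\sigma(a)=(a,a^2,\dots,a^{2K})$. The difference is then the Reed–Solomon syndrome of a $K$-sparse vector whose nonzero entries are $\pm1$.

In addition to its label, each type has a *name* $\nu(v)$ of $\tilde O(r)$ bits. We will use several choices of $\mu$ and $\nu$, and the analysis needs only the following property.

**Definition 3.2.** A pair $x,y$ is *regular* if both parse trees are completed and:

- **(R1)** Any two nodes of these trees with equal labels have equal types.
- **(R2)** If $v\in T(x)$ and $w\in T(y)$ have equal names, then $\hat v$ and $\hat w$ have the same length $s$. If these listings also have a common subsequence of length at least $s-K$, then $v$ and $w$ have the same type.

**Records.** The *summary* of a node $v$ consists of:

- its name and its number of leaves;
- for each color $c$ and level $j$, the number of level-$j$ $c$-nodes in its subtree;
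- its grammar, cut off at $r$ rules, if $v$ is light.

The *record* of a heavy node consists of its name, its number of children, and the summaries of its children. On an odd level the children are all alike, and we include only the first summary.

A record depends only on the node's type and has $\tilde O(r)$ bits. Encode it injectively as a polynomial $P_v$ of degree less than $r/16$ over a binary field with at least $r$ elements. Field elements need only $\operatorname{polylog} n$ bits. Identify the colors with distinct field elements, and call $P_v(c)$ the *share* of $v$ for color $c$.

**Addresses.** Let $v$ be a heavy node on level $\ell$ that contains $c$. Let $f_c(v)$ be the first $c$-node in its subtree, and let $o_c(v)$ be the offset of $f_c(v)$. Let $i_c(v)$ be the number of $c$-nodes of level at most $\ell$ that precede the subtree of $v$. Define the *entry*
$$e_c(v)=\bigl(\ell,\ i_c(v),\ o_c(v),\ P_v(c)\bigr).$$
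Its *address* is $(\ell,i_c(v))$. Let $\Phi_c(x)$ be the set of entries of all heavy nodes of $T(x)$ that contain $c$. Distinct nodes have distinct addresses in $\Phi_c(x)$.

**Theorem 3.3.** *Algorithm 1 outputs $\tilde O(k(k+\lambda))$ bits. If $g$ is spreading, then for every regular pair with $\mathrm{ed}(x,y)\le k$, Algorithm 2 returns $\mathrm{ed}(x,y)$ and an optimal edit script. Both algorithms run in polynomial time if $\mu$ and $\nu$ do.*

> **Algorithm 1: Sketch($x$)**
>
> 1. Build $T(x)$.
> 2. Return the summary of the root and $\sigma(\Phi_c(x))$ for every $c\in[r]$.

> **Algorithm 2: Recover(Sketch($x$), Sketch($y$))**
>
> 1. For each color $c$, use Theorem 3.1 to obtain candidates $X_c$ for $\Phi_c(x)\setminus\Phi_c(y)$ and $Y_c$ for $\Phi_c(y)\setminus\Phi_c(x)$. If this fails, set both to $\emptyset$.
> 2. Build a partial tree for $x$ by visiting the root. To visit a node $v$ whose summary is known:
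>    - If $v$ is light, expand its grammar.
>    - If $v$ is heavy, say that a color $c$ contained in $v$ *reports* if $X_c$ has an entry at the address of $e_c(v)$.
>      - If at most $r/2$ colors report, leave $v$ unexpanded and call it a *stub*.
>      - Otherwise *open* $v$. Take one reported share for each reporting color and $0$ for every other color. Decode this Reed–Solomon word to a record, and visit the children.
> 3. Build a partial tree for $y$ in the same way, using the sets $Y_c$.
> 4. Check that both trees have the same number $m$ of stubs. Let $x_0,\dots,x_m$ and $y_0,\dots,y_m$ be the strings of expanded letters before, between and after the stubs.
> 5. Return $\sum_j\mathrm{ed}(x_j,y_j)$ and the union of optimal scripts for these pairs. Positions are computed from the numbers of leaves in the stubs.
>
> Return LARGE if any of steps 2–4 fails, if a tree exceeds $N$ nodes, or if the sum exceeds $k$.

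Step 2 can compute the addresses it needs. The nodes preceding the subtree of $v$ are exactly those in the subtrees of the left siblings of $v$ and of its ancestors. The counts for these siblings appear in records that have already been opened.

For the analysis, fix a spreading $g$, a regular pair with $\mathrm{ed}(x,y)\le k$, and a matching $M$ from Lemma 2.3. Call a color *spoiled* if some unmatched node has that color, and *clean* otherwise. At most $Kd\le r/16$ colors are spoiled. In particular, every heavy node contains a clean color.

For a clean color $c$, the matching $M$ is a bijection between the $c$-nodes of the two trees that preserves order and level. Moreover, $f_c(v)$ is the $(i_c(v)+1)$-st $c$-node of level at most $\ell$. So for heavy nodes $v\in T(x)$ and $w\in T(y)$ on the same level that both contain a clean color $c$,
$$i_c(v)=i_c(w)\iff M\text{ matches }f_c(v)\text{ with }f_c(w). \tag{2}$$

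**Definition 3.4.** Heavy nodes $v\in T(x)$ and $w\in T(y)$ are *twins* if they have the same type and $M$ matches some node in the subtree of $v$ with the node at the same offset in the subtree of $w$.

Matched heavy nodes are twins, so at most $K$ heavy nodes have no twin.

**Lemma 3.5.** *Let $v,w$ be twins. Then:*

1. *$e_c(v)=e_c(w)$ for every clean color $c$ contained in $v$.*
2. *Heavy descendants of $v$ and $w$ at equal offsets are twins.*
3. *Neither $v$ nor $w$ has another twin.*

*Proof.* Let $u,u'$ be matched nodes at equal offsets in $v,w$, and let $c$ be clean. For every $j$, the matching pairs the $j$-th $c$-node after $u$ with the $j$-th $c$-node after $u'$. The same holds for $c$-nodes before $u$ and $u'$. Since $v$ and $w$ have the same type, their $c$-nodes occupy the same offsets. Hence every $c$-node in the subtree of $v$ is matched with the node at the same offset in the subtree of $w$.

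By (2), the addresses of $e_c(v)$ and $e_c(w)$ agree. The other two fields depend only on the type, which proves part 1. Part 2 follows because each heavy descendant contains a clean color.

For part 3, choose a node of clean color in the subtree of $v$. Its partner under $M$ lies in the subtree of every twin of $v$. These twins are all on one level, so there is only one. The same applies to $w$. ∎

By part 1, $|\Phi_c(x)\triangle\Phi_c(y)|\le K$ for every clean $c$. Step 1 is therefore correct for all clean colors. We assume nothing about its output for spoiled colors.

**Lemma 3.6.** *Let $v$ be a heavy node of either tree. If $v$ has a twin, at most $r/16$ colors report at $v$. Otherwise at least $11r/16$ colors report the correct share and no other.*

*Proof.* By symmetry let $v\in T(x)$. If $v$ has a twin, then $e_c(v)\in\Phi_c(y)$ for every clean $c$ contained in $v$. No other entry of $\Phi_c(x)$ has the same address, so only spoiled colors can report.

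Suppose $v$ has no twin. It contains at least $14r/16$ clean colors. Each such color $c$ reports exactly $e_c(v)$, unless $e_c(v)=e_c(w)$ for some heavy $w\in T(y)$. In that case we say that $w$ *cancels* $c$, and (2) shows that $M$ matches $f_c(v)$ with $f_c(w)$. The cancelling nodes are all on the level of $v$. List them from left to right as $w_1,w_2,\dots$.

*The nodes $w_3,w_4,\dots$ together cancel at most $r/16$ colors.* Suppose $w_j$ cancels $c$, where $j\ge3$, and let $c'$ be a color cancelled by $w_1$. If the subtree of $w_2$ had a $c$-node $z'$, then
$$f_{c'}(w_1)<z'<f_c(w_j).$$
As $c$ is clean, $z'$ is matched with a $c$-node $z$, and
$$f_{c'}(v)<z<f_c(v).$$
Thus $z$ lies in the subtree of $v$ and precedes its first $c$-node, a contradiction. So $w_2$ does not contain $c$. Since $w_2$ is heavy, there are at most $r/16$ such colors.

*Each of $w_1,w_2$ cancels at most $r/16$ colors.* Let $w$ be one of them. Distinct polynomials of degree less than $r/16$ agree at fewer than $r/16$ points, so it suffices to show that $P_v\ne P_w$.

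Suppose they are equal. Then $v$ and $w$ have equal names, so by (R2) their listings have the same length $s$. Take a color $c$ cancelled by $w$. The matched nodes $f_c(v)$ and $f_c(w)$ have the same offset $o$, because the offset is part of the entry.

Consider the $s-o$ nodes after offset $o$ in each subtree. It cannot happen both that one such node of $v$ is matched beyond the end of $w$ and that one such node of $w$ is matched beyond the end of $v$, since these two pairs would cross. So in one of the two parts, every matched node has its partner in the other part. This gives at least $s-o-K_1$ matched pairs between the parts, where $K_1$ is the number of unmatched nodes in them.

The same argument gives at least $o-1-K_2$ pairs before offset $o$, where $K_1+K_2\le K$. Including the pair at offset $o$, we obtain a common subsequence of $\hat v$ and $\hat w$ of length at least $s-K$. By (R2), $v$ and $w$ have the same type. They are therefore twins, a contradiction.

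At most $3r/16$ colors are cancelled in total, which leaves at least $11r/16$. ∎

*Proof of Theorem 3.3.* An entry has $\operatorname{polylog} n$ bits, so the sketch has $\tilde O(rK)=\tilde O(k(k+\lambda))$ bits. Every step takes polynomial time.

Suppose the decoder visits a node $v$ and all records opened so far are correct. If $v$ is light, Lemma 2.5 shows that its full grammar is available. If $v$ has a twin, it becomes a stub by Lemma 3.6. Otherwise $v$ is opened, and its Reed–Solomon word has at most $5r/16$ errors. The code has distance greater than $15r/16$, so the record is decoded correctly. By induction, the partial trees are correct, and the stubs are exactly the nodes that have a twin but have no proper ancestor with a twin.

We claim that the twin $w$ of a stub $v$ is a stub. Otherwise a proper ancestor $w^+$ of $w$ has a twin $v^+$. By part 2 of Lemma 3.5, some proper descendant of $v^+$ is a twin of $w$. By part 3, that descendant is $v$, contradicting the fact that $v$ is a stub.

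By symmetry, the twin relation is a bijection between the two lists of stubs. It preserves their order, because each pair of twins contains a pair from $M$. Hence there are strings $u_1,\dots,u_m$ with
$$x=x_0u_1x_1\cdots u_mx_m,\qquad y=y_0u_1y_1\cdots u_my_m. \tag{3}$$
In particular, $\mathrm{ed}(x,y)\le\sum_j\mathrm{ed}(x_j,y_j)$.

By part 1 of Lemma 2.3, each pair of twins contains two matched leaves at the same offset. So we can write $u_j=p_ja_jq_j$, where the optimal alignment underlying $M$ aligns the two copies of the letter $a_j$. Cut the alignment at these letters, and let $q_0$ and $p_{m+1}$ be empty. By (1),
$$\mathrm{ed}(x,y)\ \ge\ \sum_{j=0}^m\mathrm{ed}(q_jx_jp_{j+1},\ q_jy_jp_{j+1})\ =\ \sum_{j=0}^m\mathrm{ed}(x_j,y_j).$$
The returned value is therefore exact, and the returned script is optimal. ∎

### 3.2 Deterministic Edit Recovery

To make every pair regular, we take names from a document exchange protocol.

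**Theorem 3.7 ([CJLW18, Hae19]).** *For all $m,t$ there is a deterministic polynomial-time map $\mathrm{DE}_t$ from $m$-bit strings to $O(t\log^2m)$ bits such that $z$ can be recovered from $\mathrm{DE}_t(z)$ and any string obtained from $z$ by at most $t$ insertions and deletions.*

**Theorem 3.8.** *For all $n,k$ there is an advice string of $\operatorname{poly}(n)$ bits with which Algorithms 1 and 2 are deterministic, run in polynomial time, and use sketches of $\tilde O(k^2)$ bits. They return an optimal edit script for every pair with $\mathrm{ed}(x,y)\le k$.*

*Proof.* Let $\mu(v)$ be an injective fixed-length encoding of $\hat v$. Then (R1) always holds. Writing each symbol of $\hat v$ with $\beta$ bits, set
$$\nu(v)=\bigl(|\hat v|,\ \mathrm{DE}_{2K\beta}(\hat v)\bigr).$$
This name has $\tilde O(K)$ bits.

Suppose two listings have equal names, length $s$, and a common subsequence of length at least $s-K$. Their encodings differ by at most $2K\beta$ insertions and deletions. The decoder of Theorem 3.7, given the common name and $\hat w$, must then return both $\hat v$ and $\hat w$. So the listings are equal, and (R2) holds.

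Take $\lambda=\lceil\log n\rceil$, and let the advice be a spreading $g$, which exists by Lemma 2.5. Now apply Theorem 3.3. ∎

## 4 Robust Edit Recovery

### 4.1 Detecting Distant Strings

When $\mathrm{ed}(x,y)>k$, Algorithm 2 has no guarantee. However, its partial trees assert a decomposition of the form (3), and this assertion can be checked.

Define the Merkle hash $\eta$ as follows, with all arguments of $H$ encoded injectively. A leaf with letter $a$ has hash $H(0,a)$. A node $v$ on level $\ell\ge1$ with children $v_1,\dots,v_t$ has hash
$$\eta(v)=\begin{cases}H(\ell,t,\eta(v_1))&\text{if $\ell$ is odd},\\ H(\ell,t,\eta(v_1),\dots,\eta(v_t))&\text{if $\ell$ is even}.\end{cases}$$
Each input has $O(\lambda)$ bits.

**Theorem 4.1.** *Under Assumption 2.1, there is a robust PPH for edit distance with digests of $\tilde O(k^2+k\lambda)$ bits. More precisely, with probability at least $1-2^{-\lambda}$ over $g$, the following hold for all $H,x,y$:*

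1. *If $\mathrm{ed}(x,y)\le k$, evaluation returns the distance and an optimal edit script.*
2. *If $\mathrm{ed}(x,y)>k$ and evaluation does not return LARGE, then a collision of $H$ can be computed from $g,H,x,y$ in polynomial time.*

> **Algorithm 3: Verified-Recover(Sketch($x$), Sketch($y$))**
>
> *The name of each node $v$ includes $\eta(v)$.*
>
> 1. Run Algorithm 2. If it returns LARGE, return LARGE.
> 2. Compute hashes bottom-up in both partial trees, reading the hash of each stub from its name.
> 3. Check that:
>    - the children of each expanded node on an odd level all have the same hash;
>    - each computed root hash equals the one in the corresponding sketch;
>    - for every $j$, the $j$-th stubs of the two trees have the same hash.
> 4. If all checks pass, return the answer of Algorithm 2. Otherwise return LARGE.

*Proof.* Use the labels and names of Theorem 3.8, and append $\eta(v)$ to each name. Every pair is still regular. Since $r\ge\lambda$, names have $\tilde O(r)$ bits. Let $h$ be Algorithm 1, and let $\mathsf{Eval}$ be Algorithm 3. Theorem 3.3 gives the size bound. By Lemma 2.5, $g$ is spreading except with probability $2^{-\lambda}$, and we assume that it is.

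If $\mathrm{ed}(x,y)\le k$, the partial trees are correct and corresponding stubs have the same type. All checks pass, which proves part 1.

Now suppose that Algorithm 3 returns a number. List all inputs to $H$ used to hash $T(x)$, $T(y)$ and the two partial trees. This list is computable in polynomial time. We show that if it contains no collision, then $\mathrm{ed}(x,y)\le k$.

In all four trees, the children of an expanded odd-level node have equal hashes. So the input to $H$ at any node other than a stub determines its level, and either its letter or the full sequence of its children's hashes. By induction on the level, any two nodes of $T(x)$ and $T(y)$ with equal hashes have equal types.

The root of the partial tree for $x$ has the same hash as the root of $T(x)$. Descend in the two trees together. At each expanded node the inputs to $H$ agree. Hence either both nodes are leaves with the same letter, or their children can be paired in order with equal hashes. It follows that
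$$x=x_0u_1x_1\cdots u_mx_m,$$
where $u_j$ is spelled by a node of $T(x)$ having the hash of the $j$-th stub. In the same way, $y=y_0u'_1y_1\cdots u'_my_m$.

Corresponding stubs have equal hashes, so $u_j=u'_j$. Therefore $\mathrm{ed}(x,y)\le\sum_j\mathrm{ed}(x_j,y_j)\le k$, which proves part 2.

An adversary that runs in time $\mathcal T$ and wins with probability $\varepsilon$ thus gives a collision finder with time $\mathcal T+\operatorname{poly}(n)$ and success probability at least $\varepsilon-2^{-\lambda}$. ∎

**Remark 4.2.** The assumption is necessary. If $x\ne y$ and $h(x)=h(y)$, then $\mathsf{Eval}$ gives the same answer on $(x,x)$ and $(x,y)$, and one of these answers is wrong. So any compressing scheme satisfying Definition 1.1 is itself a collision-resistant hash function. For the same reason, the promise in Theorem 3.8 cannot be dropped.

### 4.2 Application to White-Box Streams

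In this problem, each update appends a letter to $x$ or to $y$, in any interleaving. The adversary sees the memory and all coins of the algorithm. At any time it may ask for the answer specified in Definition 1.1.

**Theorem 4.3.** *Under Assumption 2.1 with a public-coin family, there is a one-pass algorithm that answers all queries of a polynomial-time white-box adversary correctly, except with negligible probability. It also returns an optimal edit script when the distance is at most $k$. It uses $\tilde O(k^2)+\operatorname{poly}(\lambda)$ bits of space, $\operatorname{poly}(k,\lambda)$ time per update, and $\operatorname{poly}(n)$ time per query.*

*Proof.* Sample $H$ and $g$ independently at the start, and set $\mu=\nu=\eta$. No further coins are used. Labels now have $\lambda$ bits, so storing $g$ takes $\tilde O(r\lambda)$ bits. By Lemma 2.5, $g$ is spreading except with probability $2^{-\lambda}$.

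*Correctness.* At a query, form the list of inputs to $H$ from the proof of Theorem 4.1, stopping early if a parse stops. Suppose that the list has no collision. Neighbors on an odd level have different inputs to $H$, so neither parse stops. Children of an odd-level node have equal hashes by construction. As before, equal hashes then imply equal types, so the pair is regular. Both parts of the proof of Theorem 4.1 apply, and Algorithm 3 is correct. A collision finder can simulate the game, store $x$ and $y$, and inspect this list at every query. Hence the probability of any error is negligible.

*Updates.* Build each level from left to right. To form an odd level, keep one node of the current run and the run's length. To form an even level, keep the last $2\rho+4$ nodes of the level below.

For each stored node, keep its summary, the length of its listing, and the offset of the first $c$-node in its subtree for each color $c$. These data, and the node's record, are computable from the data of its children. In particular, a light node has only light children, and its grammar is obtained by merging theirs and adding one rule.

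The value $i_c(v)$ is the total number of $c$-nodes in the subtrees of earlier nodes on the level of $v$. We maintain it as a running sum. When a heavy node is created, we add $\sigma(e_c(v))$ to the sketch of each color $c$ that it contains.

Each letter creates at most one node per level. The buffers and counters take $\tilde O(r)$ bits, and the sketches take $\tilde O(rK)$ bits.

*Queries.* Copy the state, finish both parses on the copy, and run Algorithm 3 with the partial trees in compressed form. Keep light nodes as grammars. Test the children of an odd-level node one at a time, and store consecutive unopened children as one summary with a multiplicity.

A regular pair at distance at most $k$ has at most $K$ opened nodes, so we may return LARGE if more are opened. The compressed trees then consist of $O(K)$ items of $\tilde O(r)$ bits each.

Hashes of light nodes are computed rule by rule, and any letter or stub can be read from this representation by its position. We compare the lists of stubs by scanning them. We compute the distances and scripts for the pairs $(x_j,y_j)$ one at a time, using the diagonal algorithm of [Ukk85] with threshold $k$. This takes $O(k^2)$ words.

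The total space is $\tilde O(rK+r\lambda)+\operatorname{poly}(\lambda)=\tilde O(k^2)+\operatorname{poly}(\lambda)$. ∎

## 5 Conclusion

Edit distance has a robust property-preserving hash function under the minimal assumption of collision resistance. Cryptography is needed only to reject distant pairs, since one fixed sketch handles every close pair.

We have not determined the optimal size. Our digests compress only when $k$ is below roughly $\sqrt n$, and for large $k$ they are longer than the oblivious sketch of [KS24]. The known lower bound is $\Omega(k)$ [JNW21]. It remains open whether robust or deterministic sketches can be nearly linear in $k$. It would also be interesting to construct a spreading function explicitly, which would remove the advice from Theorem 3.8.
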